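\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\gd}{\overline{\partial}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\uq}{\underline{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hd}{H_{\mathrm d}}
\newcommand{\Ho}{H_{\mathrm o}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\title[Highest norm without compact support]{Uniform boundedness of highest norm for 2D quasilinear wave systems without compact support}
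\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two-dimensional quasilinear wave systems under the quadratic and cubic null conditions. Several speeds are allowed, provided the quadratic terms do not mix them. We prove that the highest norm stays bounded for all time if the initial generalized energy is small with an extra weight $\jp{x}^\delta$, for any $\delta>0$. No compact support is needed and no Lorentz boost is commuted with the equation. The range $\delta>0$ is optimal: for $\delta=0$ the statement fails for every scalar quadratic quasilinear null form which is not a multiple of $\square u$.
\end{abstract}

\maketitle

\section{introduction}

This paper concerns the Cauchy problem
\begin{align}\label{sys}
\begin{cases}
\square u=H^{ij}(\pa u)\,\pa_{ij}u+F(\pa u),\quad t>0,\quad x\in\R^2,\\
(u,\pa_tu)|_{t=0}=(f_1,f_2),
\end{cases}
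\end{align}
where $u=(u^1,\dots,u^N)$ and $(\square u)^I=(\pa_{tt}-c_I^2\Delta)u^I$. The speeds $c_I>0$ may or may not coincide. Repeated derivative indices are summed over $0,1,2$, with $\pa_0=\pa_t$. The $H^{ij}=H^{ji}$ are real symmetric matrices. The functions $H^{ij}$ and $F$ are smooth near $0$, where they vanish to first and second order respectively. Up to quartic terms, the $I$-th component of the nonlinearity is
\begin{align*}
\sum_{J,K}\pa_ku^J\bigl(g^{kij}_{IJK}\pa_{ij}u^K+b^{ki}_{IJK}\pa_iu^K\bigr)
+\sum_{J,L,K}\pa_ku^J\pa_lu^L\bigl(g^{klij}_{IJLK}\pa_{ij}u^K+b^{kli}_{IJLK}\pa_iu^K\bigr),
\end{align*}
the $g$'s being the Taylor coefficients of $H^{ij}_{IK}$. We assume that for all $\omega=(-c,\cos\theta,\sin\theta)$,
\begin{align}
&g_{IJK}=b_{IJK}=0\ \text{ if }c_J\ne c_K;\qquad
g^{kij}_{IJK}\omega_k\omega_i\omega_j=b^{ki}_{IJK}\omega_k\omega_i=0\ \text{ if }c_J=c_K=c;\label{null2}\\
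&g^{klij}_{IJLK}\omega_k\omega_l\omega_i\omega_j=b^{kli}_{IJLK}\omega_k\omega_l\omega_i=0\ \text{ if }c_I=c_J=c_L=c_K=c.\label{null3}
\end{align}
For a single speed these are just the usual first and second null conditions. The data are measured by
\begin{align*}
\|(f_1,f_2)\|_{m,\delta}=\sum_{|a|\le m}\bigl\|\jp{x}^{|a|+\delta}\na^a(\na f_1,f_2)\bigr\|_{L^2(\R^2)}.
\end{align*}

\begin{thm}\label{thm:main}
Assume \eqref{null2}--\eqref{null3}, and let $m\ge5$, $\delta>0$. There are $\eps_0,C>0$, depending only on the system, $m$ and $\delta$, such that if $\eps=\|(f_1,f_2)\|_{m,\delta}<\eps_0$, then \eqref{sys} has a unique global classical solution, and
\begin{align}\label{main}
\sup_{t\ge0}\sum_{|\al|\le m}\bigl\|\jp{(|x|-c_{\max}t)_+}^{\delta}\,(\pa\Ga^\al u)(t,\cdot)\bigr\|_{L^2(\R^2)}\le C\eps .
\end{align}
Here $c_{\max}=\max_Ic_I$ and $\Ga=\{\pa_t,\pa_1,\pa_2,\pa_\theta,t\pa_t+r\pa_r\}$.
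\end{thm}

At $t=0$ the sum in \eqref{main} is comparable to $\eps$. Thus the norm which stays small is the one which is assumed small.

Most earlier work on the highest norm deals with the scalar equation
\begin{align}\label{scalar}
(\pa_{tt}-\Delta)u=g^{kij}\pa_ku\,\pa_{ij}u,\qquad g^{kij}=g^{kji},\qquad g^{kij}\omega_k\omega_i\omega_j=0 .
\end{align}
For small compactly supported data, Alinhac \cite{Al01} obtained global solutions by his ghost weight method, allowing the highest norm to grow like a power of $t$; see \cite{Zha19} for more general nonlinearities. Cheng, Li and Xu \cite{CLX} removed the growth under an additional strong null condition. For general $g^{kij}$ this was done by Dong, LeFloch and Lei \cite{DLL} with a hyperboloidal foliation, and by D.~Li \cite{Li} without Lorentz boosts. These three results require compact support. Without it, Hou and Yin \cite{HY} proved global existence, while Cai, Lei and Masmoudi \cite{CLM} bounded the highest norm for the particular equation $\square u=\pa_t(|\pa_tu|^2-|\na u|^2)$. For several speeds, global existence is due to Hoshiga and Kubo \cite{HK} in the cubic case; see Hoshiga \cite{Ho} for quadratic terms. Hidano's proof \cite{Hi} of the cubic result bounds the highest energy by $t^{C\eps^2}$, and the uniform bound for different speeds is listed as an open problem in \cite{Wang}.

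The statement one would like best is Theorem \ref{thm:main} with $\delta=0$, where nothing is assumed beyond smallness of the generalized energy. It is false for every equation \eqref{scalar} which is not the free wave equation in disguise.

\begin{thm}[Failure at $\delta=0$]\label{thm:sharp}
Suppose that the nonlinearity in \eqref{scalar} is not of the form $a^k\pa_ku\,\square u$ with constant $a^k$. Then there are $f_1,f_2\in C^\infty(\R^2)$ with
\begin{align}\label{logdata}
\bigl(\log(2+|x|)\bigr)^{\frac12}\jp{x}^{|a|}\na^a(\na f_1,f_2)\in L^2(\R^2)\qquad\text{for all }a,
\end{align}
such that for no $\eps>0$ does \eqref{scalar} with data $\eps(f_1,f_2)$ have a global smooth solution satisfying
\begin{align}\label{bounded}
\sup_{t\ge0}\sum_{|\al|\le3}\|(\pa\Ga^\al u)(t,\cdot)\|_{L^2(\R^2)}<\infty .
\end{align}
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains the main theorems of \cite{CLX} and \cite{Li}, with the same range of $m$. For cubic systems with distinct speeds, \eqref{null3} is the null condition used in \cite{HK,Hi}. If all speeds coincide, the Lorentz boosts may be added to $\Ga$ without changing the proof.
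\end{rem}

\begin{rem}
Three questions are not settled here. We do not treat quadratic interactions between different speeds. We do not treat weights between $(\log(2+|x|))^{1/2}$ and the powers of $\jp x$. Finally, Theorem \ref{thm:sharp} does not say whether the solution breaks down in finite time or is global with unbounded norm.
\end{rem}

Let us outline the arguments, writing $U=\Ga^{\le m}u$ and using the notation of Section 2.

Step 1. Decay. The Hardy inequality available for compactly supported solutions is replaced by a bound for $\pa\Ga^{\le m-1}u$ in $\dot H^{-s}$, with $s>0$ small. Hidano \cite{Hi} used such a norm, with $s=\frac12$, for the same purpose in the cubic problem. Interpolation with the Klainerman--Sideris inequality \cite{KS} then improves the critical decay rates by a small power $\sigma$.

Step 2. The linearized system. The ghost weight shows that its energy grows at most like a small power of $t$. Each speed needs its own ghost weight, which destroys the symmetry of the quasilinear terms. We restore it with a symmetrizer of order zero. As in \cite{CLX}, what prevents a uniform bound is a main piece, here of the form
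\begin{align*}
\iint\jp t^{-\frac12}\jp{r-ct}^{-\frac12-\sigma}|TU|\,|\pa U|\,dx\,dt .
\end{align*}
To make it converge we must gain a power of $t$ in the ghost weight estimate for $TU$.

Step 3. Decomposition. On $[0,t_1]$ we write $U=v+\pa_az^a+y$. The part $v$ comes from the data in $|x|\ge R$, where $R$ is a small power of $t_1$. It is small because $\delta>0$. The functions $z^a$ and $y$ solve a linear system which again has the null structure, and they tolerate one more vector field. This gives the required gain. The idea of trading a derivative for an extra vector field is due to Li \cite{Li}, who estimated $\jp{\na}^{-1}\pa\Ga^{m+1}u$ for compactly supported data.

Step 4. The case $\delta=0$. The part of the data at distance $2^n$ displaces the outgoing characteristics by an amount proportional to its energy norm. These norms can be square summable without being summable. The characteristics then drift infinitely far from $r=t$, which is incompatible with \eqref{bounded}.

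Section 2 contains the basic inequalities. Theorem \ref{thm:sharp} is proved in Section 3. Theorem \ref{thm:main} is proved in Section 4, apart from the estimate of the main piece, which occupies Section 5.

\section{Preliminaries}

\subsection*{Notation}
We write $\jp x=(1+|x|^2)^{1/2}$, $r=|x|$, $\pa_\theta=x_1\pa_2-x_2\pa_1$, $L_0=t\pa_t+r\pa_r$, and $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. The $L^2$ norm on the circle $\Sp_\rho=\{r=\rho\}$, with respect to arc length, is $\|\cdot\|_{\Sp_\rho}$. We let $\Ga^{\le k}w=(\Ga^\al w)_{|\al|\le k}$. The fields $\Ga$ span a Lie algebra, and $[\Ga,\pa]$ is a linear combination of the $\pa_k$. As usual $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Put
\begin{align*}
\tau=(1+t^2+r^2)^{\frac12},\qquad \uq=\min_I\jp{r-c_It},\qquad c_{\min}=\min_Ic_I .
\end{align*}

Every scalar function below carries a speed $c$. The function $u^I$ and its derivatives have speed $c_I$. For a function of speed $c$ we use
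\begin{align*}
&\square=\pa_{tt}-c^2\Delta,\qquad q=r-ct,\qquad \omega=(-c,x/r),\qquad T_k=c\,\pa_k+\omega_k\pa_t\quad(T_0=0),\\
&L_l=x_l\pa_t+c^2t\pa_l\quad(l=1,2),\qquad Z=(\Ga,L_1,L_2),\qquad \gd=\tau^{-1}Z .
\end{align*}
On vectors these act componentwise, each component with its own speed. The $L_l$ only serve to define $\gd$. For $c=1$ and $\pa_\pm=\pa_t\pm\pa_r$ one has $\pa_+=\omega_1T_1+\omega_2T_2$ and
\begin{align}\label{ident}
L_0=r\pa_+-q\pa_t,\quad \pa_\theta=x_1T_2-x_2T_1,\quad L_l=tT_l+q\omega_l\pa_t,\quad (t^2-r^2)\pa_t=tL_0-x_1L_1-x_2L_2 .
\end{align}
Rescaling time, we obtain for every speed
\begin{align}\label{good}
|\gd w|\sim|Tw|+\tau^{-1}\jp q|\pa w|\lesssim|\pa w| .
\end{align}
A form $P(w_1,\dots,w_n)=P^{k_1\cdots k_n}\pa_{k_1}w_1\cdots\pa_{k_n}w_n$ with constant coefficients is called \emph{$c$-null} if $P^{k_1\cdots k_n}\omega_{k_1}\cdots\omega_{k_n}=0$ for all $\omega=(-c,\cos\theta,\sin\theta)$.

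\begin{lem}[Null forms]\label{lem:null}
Let $n\ge2$.

{\rm(a)} If all $w_i$ have speed $c$ and $P$ is $c$-null, or if the $w_i$ do not all have the same speed, then
\begin{align}\label{nullbd}
|P(w_1,\dots,w_n)|\lesssim\sum_i|\gd w_i|\prod_{j\ne i}|\pa w_j| .
\end{align}

{\rm(b)} If $P$ is $c$-null, then so is $\Ga P(w_1,\dots,w_n)-\sum_iP(w_1,\dots,\Ga w_i,\dots,w_n)$.

{\rm(c)} If $g^{k_1\cdots k_nj}\omega_{k_1}\cdots\omega_{k_n}\omega_j=0$ for all $\omega$ as above, then there are $c$-null forms $P^j$ with
\begin{align*}
g^{k_1\cdots k_nj}\pa_{k_1}w_1\cdots\pa_{k_{n-1}}w_{n-1}\,\pa_{k_nj}w_n=P^j(w_1,\dots,w_{n-1},\pa_jw_n).
\end{align*}
\end{lem}

\begin{proof}
In the first case of (a), substitute $c\,\pa_k=T_k-\omega_k\pa_t$. In the second, at each point some $w_i$ has $\jp q\sim\tau$, and then $|\pa w_i|\lesssim|\gd w_i|$ by \eqref{good}. Part (b) expresses the invariance of the cone under rotation and scaling.

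For (c), let $p_j(\zeta)=g^{k_1\cdots k_nj}\zeta_{k_1}\cdots\zeta_{k_n}$ and $p_*=\zeta_0^2-c^2\zeta_1^2-c^2\zeta_2^2$. The polynomial $\sum\zeta_jp_j$ vanishes on the cone, so it equals $p_*\sum\zeta_j\ell_j$ with $\ell_j$ homogeneous of degree $n-2$. Then $\tilde p_j=p_j-p_*\ell_j$ satisfies $\sum\zeta_j\tilde p_j=0$. Differentiating this and using Euler's identity gives $(n+1)\tilde p_j=\sum_i\zeta_i(\pa_{\zeta_i}\tilde p_j-\pa_{\zeta_j}\tilde p_i)$. Hence $\tilde p_j=A^{k_1\cdots k_nj}\zeta_{k_1}\cdots\zeta_{k_n}$ with $A$ antisymmetric in its last two indices. The tensor $g-A$ defines the same operator as $g$, and it is $c$-null for each fixed $j$.
\end{proof}

\begin{lem}[Inequalities on circles]\label{lem:circle}
For $g\in H^1(\R^2)$ and $\rho>0$,
\begin{align}\label{trace}
\|g\|_{\Sp_\rho}^2\le2\int_{r\ge\rho}|g||\na g|\,dx,\qquad \sup_{\Sp_\rho}|g|^2\lesssim\rho^{-1}\|\pa_\theta^{\le1}g\|_{\Sp_\rho}^2 .
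\end{align}
If $0<a<\frac12$, then, uniformly in $\rho\ge0$ and $t\ge0$,
\begin{align}\label{hardy}
\|g\|_{\dot H^{-a}}\lesssim\|\jp{r-\rho}^ag\|_2,\qquad \|g\|_{\dot H^{-a}}\lesssim\|\uq^ag\|_2 .
\end{align}
\end{lem}

\begin{proof}
For \eqref{trace}, integrate $\pa_r(g^2)$ from $\rho$ to $\infty$, and use the Sobolev inequality in $\theta$. Let $P_\lambda$ be the dyadic Littlewood--Paley projections. By \eqref{trace}, $\|P_\lambda g\|_{L^2(|r-\rho|\le h)}\lesssim\min(1,h\lambda)^{1/2}\|P_\lambda g\|_2$. Therefore
\begin{align*}
h^{-a}\|g\|_{L^2(|r-\rho|\le h)}\lesssim\sum_\lambda\min\bigl((h\lambda)^{-a},(h\lambda)^{\frac12-a}\bigr)\lambda^a\|P_\lambda g\|_2 .
\end{align*}
Taking the $\ell^2$ norm over dyadic $h\ge1$ gives $\|\jp{r-\rho}^{-a}g\|_2\lesssim\|g\|_{\dot H^a}$. This is dual to the first bound in \eqref{hardy}. The second follows by splitting $\R^2$ according to the nearest circle $r=c_It$.
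\end{proof}

In the next two lemmas $w$ is smooth, $w$ and its time derivatives are Schwartz in $x$, and
\begin{align*}
X[w]=\|\pa\Ga^{\le1}w\|_2+\|\tau\square w\|_2 .
\end{align*}
The first is a form of the Klainerman--Sideris inequality \cite{KS}.

\begin{lem}\label{lem:KS}
We have
\begin{gather}
\|\jp q\pa^2w\|_2+\|\tau\gd\pa w\|_2+\|\tau\na\gd w\|_2\lesssim X[w],\label{KS}\\
\|\gd w\|_{\Sp_r}^2\lesssim\tau^{-1}\|\gd w\|_2\,X[w].\label{KScircle}
\end{gather}
\end{lem}

\begin{proof}
We may take $c=1$. For $\{l,l'\}=\{1,2\}$, direct computation gives
\begin{gather}
\pa_tL_lw=\pa_lL_0w+x_l\square w\pm\pa_\theta\pa_{l'}w,\label{dtL}\\
\pa_1L_1w+\pa_2L_2w=\pa_tL_0w+\pa_tw-t\square w,\qquad \pa_1L_2w-\pa_2L_1w=-\pa_t\pa_\theta w.\label{divcurl}
\end{gather}
The gradient of a vector field is controlled in $L^2$ by its divergence and curl. So $\|\pa Zw\|_2\lesssim X[w]$, and \eqref{KS} follows from \eqref{good}. Since $\tau$ increases with $r$, \eqref{trace} gives \eqref{KScircle}.
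\end{proof}

\begin{lem}[Gain from low frequencies]\label{lem:gain}
Let $0<s<\frac12$, $s_0=s-s^2$, $X=X[w]$ and $Y=\|\pa w\|_{\dot H^{-s}}$. Then
\begin{gather}
\|\gd w\|_2^{1+s}\lesssim\jp t^{-s}X^sY,\label{gain1}\\
\|\jp q^{s_0}\pa w\|_2+\|\tau^{s_0}\gd w\|_2\lesssim X+Y,\label{gain2}\\
\jp q^{1+s_0}\|\pa w\|_{\Sp_r}^2+\tau^{1+s_0}\|\gd w\|_{\Sp_r}^2\lesssim(X+Y)^2 .\label{gain3}
\end{gather}
\end{lem}

\begin{proof}
Suppose that $D=a^k\pa_k$ satisfies $|a|\lesssim1$, $|\na a|\lesssim\ell^{-1}$ and $\|\na Dw\|_2\lesssim X/\ell$. Then
\begin{align*}
\|Dw\|_2^2=\int a^kDw\,\pa_kw\,dx\lesssim\|aDw\|_{\dot H^s}Y\lesssim\|Dw\|_2^{1-s}(X/\ell)^sY,
\end{align*}
so $\|Dw\|_2^{1+s}\lesssim\ell^{-s}X^sY$. By \eqref{KS} this applies to each field in $\gd$ with $\ell=\jp t$, which gives \eqref{gain1}. It also applies to $D=\chi(q/\ell)\pa_k$ for $\ell\ge1$, where $\chi$ vanishes near $0$ and equals $1$ outside $(-1,1)$. Hence $\|\pa w\|_{L^2(|q|\ge\ell)}\lesssim\ell^{-s/(1+s)}(X+Y)$. As $s_0<s/(1+s)$ and $\tau\lesssim\jp t+\jp q$, we obtain \eqref{gain2}. For \eqref{gain3}, apply the first inequality in \eqref{trace} to $\jp q^{(1+s_0)/2}\pa w$ and to $\gd w$, and use \eqref{KS} and \eqref{gain2}.
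\end{proof}

Finally let $\Lambda=|\na|$. Calder\'on's commutator theorem \cite{Ca} states that, for some absolute $n$,
\begin{align*}
\|[\mu(D)\Lambda,g]\|_{L^2\to L^2}\lesssim\|\mu\|_{C^n(\Sp_1)}\|\na g\|_\infty
\end{align*}
whenever $\mu$ is homogeneous of degree $0$. The same bound holds for $[\mu(D),g]\Lambda=[\mu(D)\Lambda,g]-\mu(D)[\Lambda,g]$. For a matrix symbol $k(x,\xi)$ homogeneous of degree $0$ in $\xi$, put $|k|_0=\sup_x\|k(x,\cdot)\|_{C^{n+2}(\Sp_1)}$ and $|k|_1=|k|_0+|\na_xk|_0$. Expanding symbols in Fourier series in $\arg\xi$ gives the following standard consequences, in which $k(x,D)$ is the left quantization.

\begin{lem}\label{lem:cal}
The $L^2$ operator norm of $k(x,D)$ is $O(|k|_0)$. That of $(k(x,D)\Lambda)^*-k^*(x,D)\Lambda$ is $O(|k|_1)$. Those of
\begin{align*}
k(x,D)A(x,D)\Lambda-(kA)(x,D)\Lambda\quad\text{and}\quad k(x,D)^*A(x,D)\Lambda-(k^*A)(x,D)\Lambda
\end{align*}
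are $O(|k|_1|A|_1)$.
\end{lem}

\section{Proof of Theorem \ref{thm:sharp}}

In this section $N=1$ and $c=1$. Put $\mu^k(\theta)=g^{kij}\omega_i\omega_j$. The null condition says that $\mu^k\omega_k=0$, so
\begin{align*}
\mu^k\pa_k=\mu^kT_k=h_1(\theta)\pa_++h_2(\theta)r^{-1}\pa_\theta
\end{align*}
with trigonometric polynomials $h_1,h_2$. (The strong null condition of \cite{CLX} is $h_2\equiv0$.) If both vanished identically, then $\mu\equiv0$ and each $g^{kij}\pa_{ij}$ would be a multiple of $\square$. This case has been excluded.

\subsection{The data}
The function $\Psi=((1+it)^2+r^2)^{-1/2}$ is a free wave. Since $|(1+it)^2+r^2|=\jp{r+t}\jp q$,
\begin{align}\label{Psi}
|\pa^a\Psi|\lesssim_a\jp{r+t}^{-\frac12}\jp q^{-\frac12-|a|}.
\end{align}
Let $\psi=\re\Psi$ if $h_1\not\equiv0$, and $\psi=\operatorname{Im}\pa_1\Psi$ otherwise. On the cone $r=t$, the function $\mu^k\pa_k\psi$ equals $h_1\frac{d}{dt}\re(1+2it)^{-1/2}$ in the first case and $h_2\sin\theta\operatorname{Im}(1+2it)^{-3/2}$ in the second. It is $O(\jp t^{-3/2})$, and its integral over $t\ge0$ is
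\begin{align*}
\mathcal I(\theta)=-h_1(\theta),\qquad\text{respectively}\qquad \mathcal I(\theta)=-h_2(\theta)\sin\theta .
\end{align*}
Thus $\mathcal I$ has finitely many zeros. Define
\begin{align*}
\psi_n(t,x)=\psi(2^{-n}t,2^{-n}x),\qquad\gamma_n=\frac1{n\log n},\qquad u_0=\sum_{n\ge2}\gamma_n\bigl(\psi_n-\psi(0,0)\bigr),
\end{align*}
and let $(f_1,f_2)$ be the Cauchy data of the free wave $u_0$. By \eqref{Psi}, the $L^2$ norm of $\jp x^{|a|}\na^a(\na f_1,f_2)$ on $\{\jp x\sim2^k\}$ is $\lesssim\sum_n\gamma_n2^{-|n-k|}\lesssim\gamma_{k+2}$. As $\sum k\gamma_k^2<\infty$, \eqref{logdata} holds. In particular $u_0$ satisfies \eqref{bounded}. On the other hand, by scaling,
\begin{align}\label{drift}
\int_0^{t}(\mu^k\pa_ku_0)(t',t'\cos\theta,t'\sin\theta)\,dt'=\mathcal I(\theta)\sum_{2^n\le t}\gamma_n+O(1),
\end{align}
and $\sum\gamma_n=\infty$.

Write $(w,\varphi)_E=\int\pa w\cdot\pa\varphi\,dx$, which is conserved for free waves. At $t=0$, either $\pa\psi=(0,-x\jp x^{-3})$ or $\pa\psi=(3x_1\jp x^{-5},0,0)$. Hence
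\begin{align}\label{positive}
(\psi_k,\psi_n)_E\ge0,\qquad(\psi_n,\psi_n)_E=(\psi,\psi)_E>0 .
\end{align}

From now on suppose that $u$ is a global smooth solution with data $\eps(f_1,f_2)$ which satisfies \eqref{bounded}. Constants in the rest of this section may depend on $u$.

\subsection{Estimates near the cone}
We work in the zone $|q|\le t/4$, with $t$ large. By \eqref{trace},
\begin{align}\label{sob}
|g|^2\lesssim r^{-1}\|\pa_\theta^{\le1}g\|_2\|\na\pa_\theta^{\le1}g\|_2 .
\end{align}
Apply this to $\pa\Ga^{\le1}u$, and to $\chi(r/t)\Ga\Ga^{\le1}u$ with $\chi$ a cutoff to $r\sim t$, using $|\Ga w|\lesssim t|\pa w|$ there. Together with \eqref{ident} we get
\begin{align}\label{zone1}
|\pa\Ga^{\le1}u|\lesssim t^{-\frac12},\qquad|\Ga\Ga^{\le1}u|\lesssim1,\qquad|Tu|\lesssim t^{-1}+|q|t^{-\frac32}.
\end{align}
Set $\be=\mu^k\pa_ku=O(|Tu|)$. Since $\pa_{ij}u=\omega_i\omega_j\pa_{tt}u+O(|T\pa u|)$, the equation reads
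\begin{align}\label{betaeq}
\square u=\be\,\pa_{tt}u+O(|\pa u||T\pa u|).
\end{align}
By \eqref{dtL} and \eqref{good}, $\jp q|\pa\pa_tu|\lesssim|\pa\Ga^{\le1}u|+t|\square u|$. By \eqref{ident}, $t|T\pa u|\lesssim|\Ga\pa u|+|q||\pa\pa_tu|$. Hence $\mathcal A=\jp q|\pa^2u|+t|T\pa u|$ obeys $\mathcal A\lesssim t^{-1/2}+t|\square u|\lesssim t^{-1/2}+t^{-1/2}\mathcal A$. For large $t$ this gives
\begin{align}\label{zone2}
|\pa^2u|\lesssim t^{-\frac12}\jp q^{-1},\qquad|\pa_r\be|\lesssim|T\pa u|\lesssim t^{-\frac32}.
\end{align}

Let $W=r^{1/2}\pa_-u$. Then $\pa_rW=-2r^{1/2}\pa_{tt}u+O(t^{-1})=O(\jp q^{-1})$. Also $\int_0^\infty|W|^2dr\lesssim1$ for each $\theta$, by \eqref{trace}. If $|W|=\lambda$ at a point, then $\lambda\lesssim1$, and $|W|\ge\lambda/2$ on a radial interval of length $\gtrsim\lambda\jp q$. Therefore
\begin{align}\label{Wdecay}
|W|\lesssim\jp q^{-\frac13}\qquad\text{for }|q|\le t/8 .
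\end{align}
Finally, the identity $\pa_+W=r^{1/2}(\square u+r^{-2}\pa_{\theta\theta}u+\frac1{2r}\pa_+u)$ and \eqref{zone1}--\eqref{zone2} yield
\begin{align}\label{transport}
\pa_+W+\tfrac12\be\,\pa_rW=O(t^{-\frac32}+|q|t^{-2}).
\end{align}

\subsection{Comparison with the free wave}
Let $\tilde u=u-\eps u_0$. Because
\begin{align*}
2\pa_ku\,\pa_{ij}u=\pa_i(\pa_ku\pa_ju)+\pa_j(\pa_ku\pa_iu)-\pa_k(\pa_iu\pa_ju),
\end{align*}
$\square\tilde u$ is the space-time divergence of a function bounded in $L^\infty_tL^1_x$. For a free wave $\varphi$ we have $\frac d{dt}(\tilde u,\varphi)_E=\int\pa_t\varphi\,\square\tilde u$. Integrating by parts,
\begin{align}\label{pair}
|(\tilde u,\varphi)_E(t)|\lesssim\|\pa\varphi\|_{L^\infty_{t,x}}+t\|\pa^2\varphi\|_{L^\infty_{t,x}} .
\end{align}
We claim that
\begin{align}\label{oncone}
|T\tilde u|\lesssim t^{-\frac{11}{10}}\qquad\text{on }r=t .
\end{align}
Fix $t$ and put $\lambda=t^{-4/5}$. By \eqref{pair}, duality and Bernstein's inequality,
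\begin{align*}
\|\pa P_{\le\lambda}\tilde u\|_\infty\lesssim\lambda\|\pa P_{\le\lambda}\tilde u\|_2\lesssim\lambda(\lambda+t\lambda^2)\lesssim t^{-\frac75}.
\end{align*}
Let $w=P_{>\lambda}\tilde u$. The projection commutes with $\pa$ and $\pa_\theta$, and its commutator with $L_0$ is a bounded multiplier supported in $|\xi|\sim\lambda$. So $\|\na\pa_\theta^{\le1}\Ga w\|_2\lesssim1$ and $\|\pa_\theta^{\le1}\Ga w\|_2\lesssim\lambda^{-1}$. By \eqref{ident} and \eqref{sob}, on $r=t$ we have $|Tw|\lesssim t^{-1}|\Ga w|\lesssim t^{-1}(t\lambda)^{-1/2}=t^{-11/10}$. This proves \eqref{oncone}.

\subsection{The contradiction}
Fix $\theta$ with $\mathcal I(\theta)\ne0$. Follow the curve $\dot r=1+\frac12\be$ from a point with $t=t_1$ large and $q=q_1$, where $|q_1|\le t_1^{3/4}$. By \eqref{zone1} and Gronwall's inequality, $|q(t)|\lesssim|q_1|+\log t$, so the curve stays in $|q|\le t/8$. By \eqref{zone2} and \eqref{oncone}, along it
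\begin{align*}
2\dot q=\eps(\mu^k\pa_ku_0)(t,t\cos\theta,t\sin\theta)+O(t^{-\frac{11}{10}}+|q|t^{-\frac32}).
\end{align*}
The error is integrable, so $|q(t)|\to\infty$ by \eqref{drift}. Then $W\to0$ along the curve, by \eqref{Wdecay}. Integrating \eqref{transport} back from infinity gives $|W|\lesssim t_1^{-1/2}+|q_1|t_1^{-1}$ at the starting point. The constant does not depend on $\theta$, so by continuity the bound holds for all $\theta$. Combining it with \eqref{zone1},
\begin{align}\label{norad}
|\pa u|\lesssim t^{-1}+|q|t^{-\frac32}\qquad\text{for }|q|\le t^{\frac34},\ t\text{ large}.
\end{align}

Take $R=2^n$ and $t=R^{9/5}$. By \eqref{positive} and \eqref{pair},
\begin{align*}
(u,\psi_n)_E(t)\ge\eps\gamma_n(\psi,\psi)_E-CR^{-\frac15}.
\end{align*}
But \eqref{norad} gives $\|\pa u\|_{L^2(|q|\le R^{11/10})}\lesssim R^{-3/20}$, and \eqref{Psi} gives $\|\pa\psi_n\|_{L^2(|q|\ge R^{11/10})}\lesssim R^{-1/10}$. Hence $(u,\psi_n)_E(t)\lesssim R^{-1/10}$. It follows that $\eps\gamma_n\lesssim2^{-n/10}$, which is false for large $n$. \qed

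\section{Proof of Theorem \ref{thm:main}}

It suffices to treat data in $C_c^\infty$. Indeed, for general data, subtract from $f_1$ its mean over $R\le r\le2R$, multiply both data by $\chi(x/R)$ and mollify. By Poincar\'e's inequality the new data have norm $O(\eps)$. After the constants are added back, the corresponding solutions are bounded in $H^{m+1}_{\rm loc}([0,\infty)\times\R^2)$. A subsequence converges in $C^2_{\rm loc}$ as $R\to\infty$, and \eqref{main} passes to the limit. Uniqueness is part of the standard local theory. For $C_c^\infty$ data that theory gives a smooth solution, compactly supported in $x$, which continues as long as $\|\pa u\|_{H^m}$ is small.

Write $U_k=\Ga^{\le k}u$ and $U=U_m$, and fix
\begin{align*}
s=\min(\delta,\tfrac1{10}),\qquad s_0=s-s^2,\qquad\sigma=s/4,\qquad M=\eps^{2/3}.
\end{align*}
Note that $s_0\ge3\sigma$, $s^2\le\sigma/2$ and $M^2\le\eps$. The Sobolev inequality on dyadic annuli gives $\jp x^{|a|+1+\delta}|\na^a(\na f_1,f_2)|\lesssim\eps$ for $|a|\le m-2$. Eliminating time derivatives by the equation, we find
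\begin{align}\label{init}
\|\jp x^\delta\pa U(0)\|_2+\|\jp x\square U_{m-1}(0)\|_2\lesssim\eps .
\end{align}
By \eqref{hardy}, also $\|\pa U_{m-1}(0)\|_{\dot H^{-s}}\lesssim\eps$. Assume that on an interval $[0,t_*]$
\begin{align}\label{boot}
\|\pa U\|_2+\|\pa U_{m-1}\|_{\dot H^{-s}}+\|\tau\square U_{m-1}\|_2\le M .
\end{align}
We shall show that the left side of \eqref{boot} and the sum in \eqref{main} are then $O(\eps)$, with constants independent of $t_*$. For small $\eps$ the theorem follows by continuity. Observe that \eqref{boot} implies $X[U_{m-1}]\lesssim M$, so Lemmas \ref{lem:KS} and \ref{lem:gain} apply to $U_{m-1}$ with $X+Y\lesssim M$.

\subsection{The commuted system}
By Lemma \ref{lem:null}(b),(c), for $|\al|\le m$,
\begin{align}\label{comm}
\square\Ga^\al u=H^{ij}\pa_{ij}\Ga^\al u+\mathcal R_\al,
\end{align}
where the $I$-th component of $\mathcal R_\al$ is a finite sum of terms of three types:
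\begin{itemize}
\item[(A)] $Q(\Ga^{\be_1}u^J,\Ga^{\be_2}u^K)$, where $c_J=c_K$ and $Q$ is $c_K$-null;
\item[(B)] $P(\Ga^{\be_1}u^J,\Ga^{\be_2}u^L,\Ga^{\be_3}u^K)$, where $P$ is $c_I$-null if $c_J=c_L=c_K=c_I$;
\item[(C)] $\phi(\pa u)\,\pa\Ga^{\be_1}u\cdots\pa\Ga^{\be_n}u$, where $n\ge4$ and $\phi$ is smooth.
\end{itemize}
The orders $|\be_i|$ of the arguments satisfy $|\be_i|\le|\al|$ and $\sum|\be_i|\le|\al|+1$. As $m\ge5$, all arguments but one have order at most $m-2$. The term $H^{ij}\pa_{ij}\Ga^\al u$ is a sum of terms of the same types, in which one argument is $\pa_j\Ga^\al u$ and the others have order $0$.

Let $\cN_k$ be the class of matrices of first order operators whose entries are finite sums of
\begin{align*}
w^K\mapsto Q(\Ga^\be u^J,w^K)\qquad\text{and}\qquad w^K\mapsto\phi(\pa u)\,\pa\Ga^{\be_1}u\cdots\pa\Ga^{\be_n}u\;\pa w^K .
\end{align*}
Here $|\be|,|\be_i|\le k$ and $n\ge2$, the functions $u^J$ and $w^K$ have the same speed $c$, and $Q$ is $c$-null. Then
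\begin{align}\label{classes}
[\Ga,\cN_k]\subset\cN_{k+1},\qquad H^{ij}\pa_{ij}=\cB^j\pa_j\ \text{ with }\cB^j\in\cN_0 .
\end{align}
Moreover, for $k\le m$, $(\mathcal R_\al)_{|\al|\le k}$ is an operator of $\cN_{m-2}$ applied to $U_k$.

\subsection{Decay estimates}

\begin{lem}\label{lem:decay}
Every component $w$ of $U_{m-2}$ satisfies
\begin{align}\label{decay}
|\pa w|\lesssim M\tau^{-\frac12}\jp q^{-\frac12-\sigma},\qquad|\gd w|\lesssim M\tau^{-1-\sigma}.
\end{align}
\end{lem}

\begin{proof}
If $r\ge\max(1,c_{\min}t/4)$, then $r\sim\tau$, and \eqref{decay} follows from \eqref{trace} and \eqref{gain3} applied to $w$ and $\pa_\theta w$. For $\tau\lesssim1$ it follows from $H^2\subset L^\infty$. It remains to treat $t\ge1$ and $r\le c_{\min}t/4$.

Let $\chi=\chi(x/t)$ equal $1$ there and be supported in $D=\{r\le c_{\min}t/2\}$. On the larger disk $r\le\frac34c_{\min}t$ we have $\jp q\sim\tau\sim t$ for all speeds. So \eqref{KS} and the Gagliardo--Nirenberg inequality give
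\begin{align*}
\|\pa U_{m-1}\|_{L^p(D)}\lesssim Mt^{-1+\frac2p},\qquad p=4,8 .
\end{align*}
Since $|\square w|\lesssim|\pa U_{m-1}|^2$, we get $\|\square w\|_{L^4(D)}\lesssim M^2t^{-3/2}$. By \eqref{divcurl} and the div-curl estimate in $L^4$,
\begin{align*}
\|\na(\chi Zw)\|_4\lesssim\|\pa\Ga^{\le1}w\|_{L^4(D)}+t\|\square w\|_{L^4(D)}\lesssim Mt^{-\frac12}.
\end{align*}
Also $\|\chi Zw\|_2\lesssim Mt^{1-s_0}$ by \eqref{gain2}. Hence
\begin{align*}
\|\chi Zw\|_\infty\lesssim\|\chi Zw\|_2^{1/3}\|\na(\chi Zw)\|_4^{2/3}\lesssim Mt^{-s_0/3}\le Mt^{-\sigma}.
\end{align*}
By \eqref{good} this gives \eqref{decay}.
\end{proof}

Define
\begin{align*}
\cG[w]=|\jp q^{-\frac12-\sigma}\gd w|,\qquad G[w](t)=\|\cG[w](t)\|_2 .
\end{align*}
By \eqref{good},
\begin{align}\label{GT}
\cG[w]\lesssim|\jp q^{-\frac12-\sigma}Tw|+\tau^{-\frac12-\sigma}|\pa w| .
\end{align}

\begin{lem}\label{lem:B}
If $\cB\in\cN_{m-2}$, then
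\begin{gather}
|\cB w|\lesssim M\bigl(\tau^{-1-\sigma}|\pa w|+\tau^{-\frac12}\cG[w]+\tau^{-1}\uq^{-1}|\pa w|\bigr),\label{Bpt}\\
\|\tau\cB\pa^{\le1}w\|_2+\jp t^{1+\sigma-s}\|\cB\pa^{\le1}w\|_{\dot H^{-s}}\lesssim MX[w].\label{BX}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows from \eqref{nullbd} and \eqref{decay}. For the second, we estimate the $\dot H^{-s}$ norm by \eqref{hardy}. The first and third terms of \eqref{Bpt} are then acceptable, since $\uq\lesssim\tau$ and $s>\sigma$. So is $\tau^{-1/2}\cG[\pa w]$, because $\|\tau\gd\pa w\|_2\lesssim X[w]$. For the remaining term, \eqref{KScircle} gives, for each component,
\begin{gather*}
\|\tau^{\frac12}\cG[w]\|_2^2\lesssim X[w]^2\int_0^\infty\jp q^{-1-2\sigma}dr\lesssim X[w]^2,\\
\|\uq^s\tau^{-\frac12}\cG[w]\|_2^2\lesssim X[w]^2\int_0^\infty\tau^{-2}\jp q^{2s-1-2\sigma}dr\lesssim\jp t^{-2+2s-2\sigma}X[w]^2 .
\end{gather*}
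\end{proof}

\subsection{The lower order norms}
By \eqref{comm}, \eqref{classes} and \eqref{BX}, $\|\tau\square U_{m-1}\|_2\lesssim M^2\le\eps$. This settles the last term in \eqref{boot}. For the middle term, let $w=\Ga^\al u^I$ with $|\al|\le m-1$, and $c=c_I$. Then
\begin{align*}
\frac d{dt}\bigl(\|\pa_tw\|_{\dot H^{-s}}^2+c^2\|\na w\|_{\dot H^{-s}}^2\bigr)=2(\Lambda^{-2s}\pa_tw,\square w).
\end{align*}
We claim that each term $h$ of $\square w$ satisfies
\begin{align}\label{claim}
|(\Lambda^{-2s}\pa_tw,h)|\lesssim M^3\jp t^{-1-\sigma/2}.
\end{align}
Integration in time then gives $\|\pa U_{m-1}\|_{\dot H^{-s}}^2\lesssim\eps^2+M^3\lesssim\eps^2$.

One argument $V$ of $h$ is a component of $U_{m-1}$ or $\pa U_{m-1}$, and the others are components of $U_{m-2}$. By \eqref{KS} and \eqref{gain2},
\begin{align}\label{Vbd}
\|\jp q^{s_0}\pa V\|_2+\|\tau^{s_0}\gd V\|_2\lesssim M .
\end{align}
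Except in the last case below, we prove $\|\uq^sh\|_2\lesssim M^2\jp t^{-1-\sigma/2}$. This implies \eqref{claim} by \eqref{hardy} and \eqref{boot}.

\emph{Type} (A). Here $|h|\lesssim|\gd V_0||\pa V|+|\pa V_0||\gd V|$, where $V_0$ is a component of $U_{m-2}$ with the same speed as $V$. By \eqref{decay} and \eqref{Vbd},
\begin{align*}
\|\jp q^s|\gd V_0||\pa V|\|_2\lesssim M^2\jp t^{-1-\sigma+s^2}.
\end{align*}
On $r\le\max(1,c_{\min}t/4)$ we have $|\pa V_0|\lesssim M\tau^{-1-\sigma}$, so the second product obeys the same bound there. If $V$ belongs to $\pa U_{m-1}$, the second product contributes $O(M^2\jp t^{-3/2})$, by \eqref{KS}. If $V$ belongs to $U_{m-1}$, then on the remaining region $r\sim\tau$, and \eqref{trace}, \eqref{gain2} and \eqref{gain3} give
\begin{align*}
\int\jp q^{2s}\sup_{\Sp_r}|\pa V_0|^2\,\|\gd V\|_{\Sp_r}^2\,dr
\lesssim M^2\int\tau^{-2-s_0}\jp q^{2s}\|\pa_\theta^{\le1}\pa V_0\|_{\Sp_r}^2\,dr\lesssim M^4\jp t^{-2-s_0+2s^2}.
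\end{align*}
All these bounds are acceptable.

\emph{Type} (C), \emph{and type} (B) \emph{when Lemma} \ref{lem:null}(a) \emph{applies}. By \eqref{decay}, $\uq^s|h|\lesssim M^2(\tau^{-3/2}|\pa V|+\tau^{-1}|\gd V|)$. Now use \eqref{Vbd}.

\emph{Type} (B) \emph{with three arguments of one speed $c'\ne c$}. In this case
\begin{align*}
|h|\lesssim M^2\tau^{-1}\jp{r-c't}^{-1}|\pa V| .
\end{align*}
This suffices for $t\le1$, so let $t\ge1$ and $\kappa=|c-c'|/4$. Let $h_1$ be the restriction of $h$ to $|r-c't|\le\kappa t$. By \eqref{hardy} and Cauchy--Schwarz,
\begin{align*}
\|h-h_1\|_{\dot H^{-s}}\lesssim M^3t^{-2+s},\qquad\|h_1\|_{\dot H^{-3s}}\lesssim M^3t^{-1},\qquad\|h_1\|_1\lesssim M^3t^{-\frac12}.
\end{align*}
Use a smooth cutoff in $(r-ct)/t$ to write $\pa_tw=g_1+g_2$, with $g_1$ supported in $|r-ct|\le2\kappa t$ and $g_2$ in $|r-ct|\ge\kappa t$. By \eqref{KS}, $\|\na g_2\|_2\lesssim M/t$. Hence
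\begin{align*}
|(\Lambda^{-2s}g_2,h_1)|\le\|g_2\|_{\dot H^s}\|h_1\|_{\dot H^{-3s}}\lesssim M^4t^{-1-s}.
\end{align*}
The supports of $g_1$ and $h_1$ are at distance at least $\kappa t$. The kernel $C|x|^{2s-2}$ of $\Lambda^{-2s}$ has $L^2$ norm $O(t^{2s-1})$ on $|x|\ge\kappa t$. Thus
\begin{align*}
|(\Lambda^{-2s}g_1,h_1)|\lesssim t^{2s-1}\|g_1\|_2\|h_1\|_1\lesssim M^4t^{2s-\frac32}.
\end{align*}
This proves \eqref{claim}.

\subsection{Weighted energy inequality}
Split $H=\Hd+\Ho$, where $\Hd$ keeps the entries $H_{IK}$ with $c_I=c_K$. By symmetry $g_{IJK}=g_{KJI}$. So \eqref{null2} shows that $g_{IJK}=0$ unless $c_I=c_J=c_K$. In particular $\Ho$ vanishes to second order, and \eqref{decay} gives
\begin{align}\label{Ho}
|\pa^{\le1}H|\lesssim M,\qquad|\pa^{\le1}\Ho|\lesssim M\jp t^{-1}.
\end{align}
Put
\begin{align*}
\Theta[w]=\bigl(\tau^{-1-\sigma}|\pa w|+\tau^{-\frac12}\cG[w]+\tau^{-1}\uq^{-1}|\gd w|\bigr)|\pa w| .
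\end{align*}
We use two choices of a weight $\phi=\diag(\phi_K)$ and a matrix $\tilde H$:
\begin{itemize}
\item[(i)] $\phi_K=e^{p(r-c_Kt)}$ with $p(\rho)=\int_0^\rho\jp{\rho'}^{-1-2\sigma}d\rho'$, and $\tilde H=\Hd$;
\item[(ii)] $\phi_K=\jp{(r-c_{\max}t)_+}^{2\delta}$ for all $K$, and $\tilde H=H$.
\end{itemize}
The first is Alinhac's ghost weight \cite{Al01}. The second is an exterior weight of the kind used in \cite{LR}.

\begin{lem}\label{lem:energy}
In both cases there is a quadratic energy $E\sim\|\phi^{1/2}\pa w\|_2^2$ such that
\begin{align*}
\frac{dE}{dt}+\sum_Kc_K\int\pa_r\phi_K\,|Tw^K|^2\le2\int\phi\,\pa_tw\cdot(\square w-\tilde H^{ij}\pa_{ij}w)+CM\int|\phi|\,\Theta[w].
\end{align*}
\end{lem}

\begin{proof}
Let $e_K=|\pa_tw^K|^2+c_K^2|\na w^K|^2$. We have $\pa_t\phi_K=-\tilde c\,\pa_r\phi_K$ with $\tilde c\ge c_K$, and $0\le\pa_r\phi_K\lesssim\phi_K$. Therefore
\begin{align*}
2\int\phi_K\pa_tw^K\square w^K&=\frac d{dt}\int\phi_Ke_K+\int\pa_r\phi_K\,(\tilde c\,e_K+2c_K^2\pa_rw^K\pa_tw^K)\\
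&\ge\frac d{dt}\int\phi_Ke_K+c_K\int\pa_r\phi_K\,|Tw^K|^2 .
\end{align*}
The matrices $B^{ij}=\phi\tilde H^{ij}$ are symmetric, so
\begin{gather*}
2\pa_tw\cdot B^{ij}\pa_{ij}w=2\pa_i(\pa_tw\cdot B^{ij}\pa_jw)-\pa_t(\pa_iw\cdot B^{ij}\pa_jw)+\mathcal E,\\
\mathcal E=-2\pa_tw\cdot(\pa_iB^{ij})\pa_jw+\pa_iw\cdot(\pa_tB^{ij})\pa_jw .
\end{gather*}
The total time derivatives are included in $E$. It remains to show that $|\mathcal E|\lesssim M|\phi|\Theta[w]$.

Expand $\tilde H$ in powers of $\pa u$. The terms of degree at least three contribute $O(M|\phi|\tau^{-3/2}|\pa w|^2)$. Every other term of $\mathcal E$ is a product of $\phi$ or $\pa\phi$, one or two factors from $\pa U_1$, and two factors from $\pa w$. We claim that \eqref{nullbd} holds for it, with an extra factor $|\phi|$.

This is clear if the speeds of the factors are not all equal. Suppose they all equal $c$. If we are in case (ii), $c<c_{\max}$, and the weight is differentiated, then the term lives in $r\ge c_{\max}t$, where $|\pa w^K|\lesssim|\gd w^K|$ for speed $c$. In all other cases any derivative of the weight is $\pa_i\phi_K=\omega_i\pa_r\phi_K$. We then replace each derivative $\pa_k$ on $u$ or $w$ by $c^{-1}(T_k-\omega_k\pa_t)$. The term without any $T$ vanishes by \eqref{null2} or \eqref{null3}. This proves the claim.

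When there is only one factor from $\pa U_1$, all three speeds agree. Hence \eqref{decay} gives the stated bound.
\end{proof}

\subsection{The highest norm}
The following estimate of the main piece is proved in Section 5.

\begin{prop}\label{prop:main}
Let $\eta=s\sigma/24$. If $\eps$ is small and $1\le t_1\le t_*$, then
\begin{align*}
\sup_{t_1/2\le t\le t_1}\|\gd U\|_2+\|G[U]\|_{L^2(t_1/2,\,t_1)}\lesssim\eps\,t_1^{-\eta}.
\end{align*}
\end{prop}

We first note that $|\pa_t\Ga^\al u\cdot\mathcal R_\al|\lesssim M\Theta[U]$ for $|\al|\le m$. For types (A) and (C) this follows from \eqref{nullbd} and \eqref{decay}. A term of type (B) multiplied by $\pa_t\Ga^\al u^I$ is a quadrilinear form to which Lemma \ref{lem:null}(a) always applies, and we use \eqref{decay} again.

Apply Lemma \ref{lem:energy}(ii) to \eqref{comm} and sum over $\al$. Regarding $\phi$ as a scalar and writing $D^2=\int\pa_r\phi\,|TU|^2$, we obtain
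\begin{align*}
\frac{dE}{dt}+c_{\min}D^2\lesssim M\int\phi\,\Theta[U],\qquad E\sim\|\phi^{\frac12}\pa U\|_2^2 .
\end{align*}
Let $\kappa=\eta/(4\delta)<1$. Where $r-c_{\max}t\le\jp t^\kappa$ we have $\phi\lesssim\jp t^{\eta/2}$. This region contributes at most a constant times
\begin{align*}
J(t)=M^2\jp t^{\frac\eta2}\bigl(M\jp t^{-1-\sigma}+\jp t^{-\frac12}G[U]+\jp t^{-1}\|\gd U\|_2\bigr).
\end{align*}
Summing Proposition \ref{prop:main} over dyadic intervals, and using \eqref{boot} for $t\le1$, we get $\int_0^{t_*}J\,dt\lesssim M^3$.

In the complementary region, $\uq\ge\jp t^\kappa$ and $\phi\lesssim\uq\,\pa_r\phi$. By \eqref{GT},
\begin{align*}
\phi^{\frac12}\cG[U]\lesssim\jp t^{-\kappa\sigma}(\pa_r\phi)^{\frac12}|TU|+\jp t^{-\frac12-\sigma}\phi^{\frac12}|\pa U| .
\end{align*}
So this region contributes $O(M\jp t^{-1-\kappa\sigma}E+M\jp t^{-1/2-\kappa\sigma}DE^{1/2})$. Absorbing $D$, we arrive at
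\begin{align*}
\frac{dE}{dt}\lesssim M\jp t^{-1-\kappa\sigma}E+J(t).
\end{align*}
By Gronwall's inequality and \eqref{init}, $E\lesssim\eps^2+M^3\lesssim\eps^2$. This closes \eqref{boot} and proves \eqref{main}. \qed

\section{Estimate of the main piece}

We keep the assumption \eqref{boot}. All functions in this section are Schwartz in $x$, since they solve linear hyperbolic systems with Schwartz data and with smooth coefficients which are constant for large $|x|$.

\subsection{The linearized system}
In the next lemma $w$ takes values in a product of copies of $\R^N$, and $H$ acts on each copy.

\begin{lem}\label{lem:lin}
If $\square w=H^{ij}\pa_{ij}w+\cB w$ with $\cB\in\cN_{m-2}$, then for $t\le t_*$,
\begin{align*}
\|\pa w(t)\|_2+\|G[w]\|_{L^2(0,t)}\lesssim\jp t^{CM}\|\pa w(0)\|_2 .
\end{align*}
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:energy}(i) to each copy. This leaves the term $\Ho^{ij}\pa_{ij}w$, which loses a derivative, and we cancel it by a correction to the energy. (If all speeds coincide, then $\Ho=0$ and the correction is zero.)

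Let $h=\cB w$ and $V=(i\Lambda w,\pa_tw)$. The system becomes
\begin{align*}
\pa_tV=iA(x,D)\Lambda V+(0,\mathsf a^{-1}h),\qquad A=\begin{pmatrix}0&1\\ \mathsf a^{-1}\mathsf d&\mathsf a^{-1}\mathsf b\end{pmatrix},
\end{align*}
where, for $|\xi|=1$ and with $l,l'$ summed over $1,2$,
\begin{align*}
\mathsf a=1-H^{00},\qquad\mathsf b=2H^{0l}\xi_l,\qquad\mathsf d=\diag(c_I^2)+H^{ll'}\xi_l\xi_{l'} .
\end{align*}
The matrix $\diag(\mathsf d,\mathsf a)A$ is symmetric, and the spectrum of $A$ is close to $\{\pm c_I\}$. For each distinct speed $c$, let $\Pi_c$ be the spectral projection of $A$ for the eigenvalues near $c$ and $-c$. By Cauchy's formula it is a smooth function of $(H,\xi)$. Put
\begin{align*}
\Sigma=\diag(\mathsf d,\mathsf a)\sum_ce^{p(r-ct)}\,\Pi_c .
\end{align*}
Then $\Sigma$ and $\Sigma A$ are real symmetric. A subscript $\mathrm d$ will denote the same objects built from $\Hd$. For $\Hd$ the $\Pi_c$ are coordinate projections, so $\Sigma_{\mathrm d}=\diag(\phi\mathsf d_{\mathrm d},\phi\mathsf a_{\mathrm d})$. The real symmetric symbols
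\begin{align*}
k=\Sigma-\Sigma_{\mathrm d},\qquad k'=\Sigma A-\Sigma_{\mathrm d}A_{\mathrm d}=\Sigma_{\mathrm d}(A-A_{\mathrm d})+kA
\end{align*}
vanish when $\Ho=0$. By \eqref{Ho}, $|k|_1+|\pa_tk|_0+|k'|_1\lesssim M\jp t^{-1}$ and $|A|_1\lesssim1$.

Write $\mathrm{Err}$ for any quantity which is $O(M\jp t^{-1}\|V\|_2^2+\|h\|_2\|V\|_2)$. The function $\square w-\Hd^{ij}\pa_{ij}w$ is $\mathsf a_{\mathrm d}$ times the second component of $\pa_tV-iA_{\mathrm d}(x,D)\Lambda V$. Also the first row of $A-A_{\mathrm d}$ is zero. Hence
\begin{align*}
2\int\phi\,\pa_tw\cdot(\square w-\Hd^{ij}\pa_{ij}w)=2\re\bigl(i(\Sigma_{\mathrm d}(A-A_{\mathrm d}))(x,D)\Lambda V,V\bigr)+\mathrm{Err}.
\end{align*}
By Lemma \ref{lem:cal},
\begin{align*}
\frac d{dt}\re(k(x,D)V,V)=2\re\bigl(i(kA)(x,D)\Lambda V,V\bigr)+\mathrm{Err}.
\end{align*}
The two main terms add up to $2\re(ik'(x,D)\Lambda V,V)$. This is $\mathrm{Err}$ by Lemma \ref{lem:cal}, because $k'$ is symmetric.

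Let $\tilde E$ be the sum over all copies of $E+\re(k(x,D)V,V)$. Then $\tilde E\sim\|\pa w\|_2^2$. We bound $h$ by \eqref{Bpt}, and use $\pa_r\phi_K\sim\jp q^{-1-2\sigma}$ together with \eqref{GT}. For some $c_0>0$ this gives
\begin{align*}
\frac{d\tilde E}{dt}+c_0G[w]^2\lesssim\bigl(M\jp t^{-1}+\jp t^{-1-2\sigma}\bigr)\tilde E+M\jp t^{-\frac12}G[w]\tilde E^{\frac12}.
\end{align*}
Absorb $G[w]$ and apply Gronwall's inequality.
\end{proof}

\subsection{The decomposition}
If a term of $\mathcal R_\al$ has an argument of order $m$, then its other arguments have order at most $1$. Collect all such terms into $\cB U$ with $\cB\in\cN_1$, and call the rest $f$. Thus
\begin{align*}
\cL U=f,\qquad\cL=\square-\cB^j\pa_j-\cB .
\end{align*}
In $f$ all orders are at most $m-1$, with sum at most $m+1$. In $\Ga f$ all orders are at most $m$, and the second largest is at most $\lfloor(m+2)/2\rfloor\le m-2$. Hence
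\begin{align}\label{fform}
f=\cB'U_{m-1},\qquad\Ga f=\cB''U,\qquad\text{with }\cB',\cB''\in\cN_{m-2}.
\end{align}
By \eqref{BX},
\begin{align}\label{fbd}
\|\tau f\|_2+\jp t^{1+\sigma-s}\|f\|_{\dot H^{-s}}\lesssim M^2\le\eps .
\end{align}

For an operator $\mathcal C$ write $\mathcal C_a=[\pa_a,\mathcal C]$. We have $\cL\pa_a=\pa_a\cL+\cB^j_a\pa_j+\cB_a$ and $\cB^j_a\pa_j=\pa_j\cB^j_a-\cB^j_{aj}$. So for any $z=(z^0,z^1,z^2)$,
\begin{align*}
\cL(\pa_az^a)=\pa_j\bigl(\cL z^j+\cB^j_az^a\bigr)+(\cB_a-\cB^j_{aj})z^a .
\end{align*}
Consequently $\cL(v+\pa_az^a+y)=f$ provided that
\begin{align}\label{vzy}
\cL v=0,\qquad\cL z^j=-\cB^j_az^a,\qquad\cL y=f+(\cB^j_{aj}-\cB_a)z^a .
\end{align}
By \eqref{classes}, all operators on the right belong to $\cN_2$.

We now choose the data. Let $R\ge1$, let $\chi_R=\chi(x/R)$ equal $1$ on $r\le R$ and vanish for $r\ge2R$, and let $\mathsf m$ be the mean of $U(0)$ over $R\le r\le2R$. Set
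\begin{align*}
(a_0,a_1)=\chi_R\,(U(0)-\mathsf m,\ \pa_tU(0)),\qquad b_n=(1-\Delta)^{-1}a_n\quad(n=0,1).
\end{align*}
The Cauchy data at $t=0$ are
\begin{align*}
&v:\ (U(0)-a_0,\ \pa_tU(0)-a_1),&&z^0:\ (0,0),\\
&z^l:\ (-\pa_lb_0,-\pa_lb_1)\quad(l=1,2),&&y:\ (b_0,\ b_1-\pa_{tt}z^0(0)).
\end{align*}
The system for $z$ does not involve $y$, and it gives $\pa_{tt}z^0(0)=-(1-H^{00})^{-1}\sum_{l=1}^2\cB^0_lz^l(0)$. The function $\pa_az^a+y$ has data $(a_0,a_1)$. By uniqueness,
\begin{align}\label{decomp}
U=v+\pa_az^a+y\qquad\text{on }[0,t_*].
\end{align}

By Poincar\'e's inequality and \eqref{init},
\begin{align}\label{vdata}
\|\pa v(0)\|_2\lesssim\eps R^{-s},\qquad\|\jp xa_0\|_{H^1}+\|\jp xa_1\|_2\lesssim\eps R^2 .
\end{align}
Hence $\|\jp xb_0\|_{H^3}+\|\jp xb_1\|_{H^2}\lesssim\eps R^2$. Let $\zeta=(z,y)$. The coefficients in $\cN_2$ are bounded, so the data of $\zeta$, multiplied by $\jp x$, are $O(\eps R^2)$ in $H^2\times H^1$. By \eqref{vzy} and \eqref{fbd}, also $\|\jp x\pa_{tt}\zeta(0)\|_2\lesssim\eps R^2$. With \eqref{hardy} we conclude that
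\begin{align}\label{zdata}
\|\pa\Ga^{\le1}\zeta(0)\|_2+\|\pa y(0)\|_{\dot H^{-s}}\lesssim\eps R^2 .
\end{align}

\subsection{Proof of Proposition \ref{prop:main}}
Let $0\le t\le t_1$.

\emph{The part $v$.} By Lemma \ref{lem:lin} and \eqref{vdata},
\begin{align}\label{vest}
\|\gd v(t)\|_2+\|G[v]\|_{L^2(0,t_1)}\lesssim\eps R^{-s}t_1^{CM}.
\end{align}

\emph{One more vector field.} Commute $\Ga$ with the equations for $\zeta$. By \eqref{classes}, the new terms are $\Ga^{\le1}f$ and operators of $\cN_3$ applied to $\Ga^{\le1}\zeta$. Since $3\le m-2$, \eqref{comm} and \eqref{fform} show that the vector $(U,\zeta,\Ga\zeta)$ solves a system of the form in Lemma \ref{lem:lin}. By \eqref{init} and \eqref{zdata},
\begin{align*}
\|\pa\Ga^{\le1}\zeta(t)\|_2\lesssim\mathcal K:=\eps R^2t_1^{CM}.
\end{align*}
Next, \eqref{vzy}, \eqref{BX} and \eqref{fbd} give $\|\tau\square\zeta\|_2\lesssim MX[\zeta]+\eps$. As $M$ is small, it follows that
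\begin{align}\label{Xzeta}
X[\zeta]\lesssim\mathcal K .
\end{align}

\emph{The part $\pa_az^a$.} By \eqref{KS} and \eqref{Xzeta}, for $t_1/2\le t\le t_1$,
\begin{align}\label{zest}
G[\pa z]\le\|\gd\pa z\|_2\lesssim\mathcal Kt_1^{-1}.
\end{align}

\emph{The part $y$.} By \eqref{BX}, \eqref{fbd} and \eqref{Xzeta}, $\|\square y\|_{\dot H^{-s}}\lesssim\mathcal K\jp t^{-1+s-\sigma}$. The flat energy inequality in $\dot H^{-s}$ and \eqref{zdata} give $\|\pa y\|_{\dot H^{-s}}\lesssim\mathcal Kt_1^{s-\sigma}$. For $t_1/2\le t\le t_1$, \eqref{gain1} and \eqref{KScircle} now yield
\begin{align}\label{yest}
\|\gd y\|_2\lesssim\mathcal Kt_1^{-\frac\sigma{1+s}},\qquad G[y]^2\lesssim\sup_r\|\gd y\|_{\Sp_r}^2\lesssim\mathcal K^2t_1^{-1-\frac\sigma{1+s}}.
\end{align}

Insert \eqref{vest}, \eqref{zest} and \eqref{yest} into \eqref{decomp}. The quantity in Proposition \ref{prop:main} is then bounded by a constant times
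\begin{align*}
\eps\,t_1^{CM}\bigl(R^{-s}+R^2t_1^{-\sigma/3}\bigr).
\end{align*}
Choose $R=t_1^{\sigma/12}$. The bracket is at most $2t_1^{-2\eta}$, and $CM\le\eta$ when $\eps$ is small. This proves the proposition and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
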